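\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}

\newtheorem{lem}{LEMMA}[section]
\newtheorem{theo}[lem]{THEOREM}
\newtheorem{coro}[lem]{COROLLARY}
\newtheorem{prop}[lem]{PROPOSITION}

\begin{document}
\title[A short proof of the expansion for two balls]
{A short proof of the Bergman kernel expansion on the intersection
of two balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barrett and Vassiliadou on the
Bergman kernel of the intersection of two balls in $\CC^2$. Its main
estimate comes from a single integration by parts.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Let $\Omega$ be the intersection of the balls $B_1=\{|z|<1\}$ and
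$B_2=\{|z-a|<r\}$ in $\CC^2$, whose boundaries are assumed to meet
transversally. The tangent plane of the edge
$\partial B_1\cap\partial B_2$ is a complex line at exactly two points,
which we call $p$ and $q$, in either order. We write $K_\Omega(z,\zeta)$
for the Bergman kernel (the reproducing kernel, holomorphic in $z$, of the
square-integrable holomorphic functions on $\Omega$),
$\langle\cdot,\cdot\rangle$ for the hermitian product, and ${}^Ta$ for
$(\overline{a_2},-\overline{a_1})$.

Our purpose is to give a short proof of the following result.

\begin{theo}[Barrett and Vassiliadou \cite{BV}]\label{T:gen}\leavevmode
\begin{enumerate}
\item[i)] If $\zeta\in\Omega$, then $K_\Omega(\cdot,\zeta)$ extends
holomorphically to an open set containing
$\overline\Omega\setminus\{p,q\}$.
\item[ii)] As $z\to q$ in $\overline\Omega\setminus\{p,q\}$,
\begin{equation}\label{E:gen}
K_\Omega(z,\zeta)\sim\sum_\nu
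\langle z-q,{}^Ta\rangle^{n_\nu}\langle z-q,a\rangle^{\gamma_\nu}
P_\nu\bigl(\log\langle z-q,a\rangle,\zeta\bigr),
\end{equation}
where $n_\nu\ge0$ is an integer, $\gamma_\nu\in\CC$ satisfies
$\Re\gamma_\nu>-1-n_\nu/2$, and $P_\nu$ is a polynomial in its first
argument whose coefficients are antiholomorphic functions of $\zeta$.
\end{enumerate}
\end{theo}

Call $\Re\gamma_\nu+n_\nu/2$ the \emph{weight} of a term. The meaning of
\eqref{E:gen} is that, for each real $N$, only finitely many terms have
weight at most $N$, and $K_\Omega$ differs from their sum by
$o(|\langle z-q,a\rangle|^N)$, locally uniformly in $\zeta$. We also prove
the precise form of the expansion \cite[Theorem 4.1]{BV}, which identifies
the exponents and the degrees of the polynomials; it is
Theorem~\ref{T:main} below.

We keep the framework of \cite{BV}: pass to a Hartogs domain over a strip,
write its kernel as a series of Fourier integrals of certain functions
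$1/F_n$, and shift the contours. The difficulty is to control all the
shifted integrals at once. In \cite[\S\S5--6]{BV} this is done by bounding
$|F_n|$ below in terms of a Legendre transform, in several regimes, and
then using Legendre duality, tail estimates and the root test. Here no
uniform estimate of the size of $F_n$ is needed. We only compare
$|F_n(x+iy)|$ with $F_n(x)$, by an integration by parts. The whole series
of shifted integrals is then dominated by the series for the kernel itself
at an interior point of the diagonal. The same majorant gives part (i).

In \S\ref{S:points} we find $p$ and $q$, and in \S\ref{S:coord} we map
$\Omega$ onto the Hartogs domain. Both theorems are proved in
\S\ref{S:kernel}, subject to the comparison just mentioned, which is
established in \S\ref{S:lower}.

\section{Location of the complex tangent points}\label{S:points}

Transversality amounts to $|1-r|<|a|<1+r$. The tangent plane at a point $z$
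of the edge is complex exactly when the normals $z$ and $z-a$ span a complex
line, that is, when $z-a=re^{i\theta}z$ for some real $\theta$. This says
that $a=(1-re^{i\theta})z$. Modulo $2\pi$, the equation
$|1-re^{i\theta}|=|a|$ has exactly two solutions $\pm\theta$, with
$0<|\theta|<\pi$. Choosing the sign of $\theta$ to suit the labelling of the
two points, we have
\[
p=a/c,\qquad q=a/\bar c,\qquad\text{where } c:=1-re^{i\theta}.
\]
Since $|c|=|a|$, it follows that $\langle q,a\rangle=c$ and
$\langle p,a\rangle=\bar c$. With $\sigma=\langle z,a\rangle$, put
\begin{align*}
X&=\langle z-q,{}^Ta\rangle=\langle z,{}^Ta\rangle,\\
Y&=\langle z-q,a\rangle=\sigma-c,\\
Z&=\langle z-p,a\rangle=\sigma-\bar c=Y-2ir\sin\theta .
\end{align*}
Then $(X,Y)$ are affine coordinates centered at $q$. Because
$Y/c=\langle z,q\rangle-1$ and $Z/\bar c=\langle z,p\rangle-1$, the open set
\[
U=\{z:\ \Re(Y/c)<0,\ \Re(Z/\bar c)<0\}
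\]
contains $\overline\Omega\setminus\{p,q\}$. We fix branches of $\log Y$ and
$\log Z$ on these two half-planes. All powers and logarithms of products of
$Y$, $Z$ and their conjugates are formed factor by factor from these
branches and their conjugates. Note that $\arg Y$ is bounded and that
$\log Z$ is a holomorphic function of $Y$ near $Y=0$.

\section{Projective change of coordinates}\label{S:coord}

The vectors $a$ and ${}^Ta$ are orthogonal and of equal length, and $q$ lies
on both spheres. So the balls are given by
\[
|X|^2<|c-b|^2-|\sigma-b|^2,
\]
with $b=0$ for $B_1$ and $b=|c|^2$ for $B_2$. For every real $b$,
\[
\Im\bigl[(\bar c-b)Y\overline Z\bigr]
=(\Im c)\bigl(|c-b|^2-|\sigma-b|^2\bigr).
\]
Indeed, translating $c$ and $\sigma$ reduces this to the case $b=0$, and
$\bar cY\overline Z=\bar c|\sigma|^2-2|c|^2\Re\sigma+c|c|^2$. Setting
$\kappa=\bar c/(i\Im c)$ and using $\bar c-|c|^2=re^{i\theta}\bar c$, we get
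\begin{equation}\label{E:Omega}
\Omega=\bigl\{|X|^2<\min\{\Re(\kappa Y\overline Z),\,
\Re(re^{i\theta}\kappa Y\overline Z)\}\bigr\}.
\end{equation}

Since $Y-Z$ is a nonzero constant, the projective map $w=(X/Z,\kappa Y/Z)$
is a biholomorphism of $\{Z\ne0\}$ onto $\{w_2\ne\kappa\}$. Dividing
\eqref{E:Omega} by $|Z|^2$, and noting that $\Re\kappa=-1$, we see that it
takes $\Omega$ onto
\[
\bigl\{|w_1|^2<\min\{\Re w_2,\,\Re(re^{i\theta}w_2)\}\bigr\}.
\]
The map $t=(w_1w_2^{-1/2},\log w_2)$, with principal branches, takes this
domain biholomorphically onto
\[
D=\{t\in\CC^2:\ \Im t_2\in J,\ |t_1|^2<\psi(\Im t_2)\},
\]
where
\[
J=\{v:|v|<\tfrac\pi2,\ |v+\theta|<\tfrac\pi2\},\qquad
\psi(v)=\min\{\cos v,\,r\cos(v+\theta)\}.
\]
The function $\psi$ is positive and concave on $J$ and vanishes at both
endpoints. In particular $D$ is convex. On the connected set $\Omega$, the
function $\log w_2$ differs from $\log Y-\log Z$ by a constant. This proves
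the following.

\begin{prop}\label{P:map}
For suitable constants $C_1\ne0$ and $C_2$, the holomorphic map
\[
\Phi=\bigl(C_1X(YZ)^{-1/2},\ \log Y-\log Z+C_2\bigr):U\to\CC^2
\]
restricts to a biholomorphism of $\Omega$ onto $D$.
\end{prop}

By continuity $\Phi$ maps $\overline\Omega\setminus\{p,q\}$ into
$\overline D$. Its Jacobian in the coordinates $(X,Y)$ is
$C_1(Z-Y)(YZ)^{-3/2}$. If primes denote values at $\zeta$, the
transformation law for Bergman kernels therefore reads
\begin{equation}\label{E:transf}
K_\Omega(z,\zeta)=C_3\,\bigl(YZ\overline{Y'}\,\overline{Z'}\bigr)^{-3/2}
K_D\bigl(\Phi(z),\Phi(\zeta)\bigr),
\end{equation}
with a constant $C_3>0$.

\section{Expansion of the Bergman kernel}\label{S:kernel}

For integers $n\ge1$ define the entire functions
\[
F_n(\xi)=\int_J\psi(v)^ne^{-v\xi}\,dv .
\]
They are positive on $\RR$. For fixed $n$ and $u\in J$,
\begin{equation}\label{E:growth}
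e^{ux}F_n(x)\ \text{ grows exponentially as } x\to\pm\infty,
\end{equation}
because $\psi$ is positive on both sides of $u$.

The next formula is the starting point in \cite{BV}; the method goes back to
work on worm domains \cite{Ki,Ba}. We include the proof.

\begin{lem}\label{L:formula}
For $t,\tau\in D$ and $s=t_2-\bar\tau_2$,
\begin{equation}\label{E:KD}
K_D(t,\tau)=\sum_{j\ge0}\frac{j+1}{4\pi^2}\,(t_1\bar\tau_1)^j
\int_\RR\frac{e^{isx/2}}{F_{j+1}(x)}\,dx .
\end{equation}
\end{lem}

\begin{proof}
We use the Paley--Wiener theorem for a strip \cite{PW}: the holomorphic
functions $f$ on $\RR+iJ$ for which $\|f(\cdot+iv)\|_{L^2(\RR)}$ is locally
bounded in $v\in J$ are exactly the integrals
$f(t_2)=\int_\RR\varphi(x)e^{it_2x/2}\,dx$ with
$e^{-vx/2}\varphi(x)\in L^2(\RR)$ for all $v\in J$.

Expansion in powers of $t_1$ splits the Bergman space of $D$ into the
orthogonal sum of its subspaces $H_j$, $j\ge0$, of functions of the form
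$t_1^jf(t_2)$. By the sub-mean value inequality, the theorem applies to each
such $f$. By Plancherel's theorem,
\[
\|t_1^jf\|^2
=\frac{\pi}{j+1}\int_J\|f(\cdot+iv)\|_{L^2}^2\,\psi(v)^{j+1}\,dv
=\frac{4\pi^2}{j+1}\int_\RR|\varphi|^2F_{j+1}\,dx .
\]
Conversely, by \eqref{E:growth}, every $\varphi\in L^2(F_{j+1}\,dx)$ arises
from an element of $H_j$. In terms of $\varphi$, evaluation at $\tau$ is the
inner product with
$\frac{j+1}{4\pi^2}\,\bar\tau_1^{\,j}e^{-i\bar\tau_2x/2}/F_{j+1}(x)$, which
has finite norm by \eqref{E:growth}. So the $j$th term of \eqref{E:KD} is
the reproducing kernel of $H_j$.
\end{proof}

The series \eqref{E:KD} supplies its own majorant. For $t\in\CC^2$ and
$\tau\in D$ let
\[
m=m(t,\tau)=\tfrac12\bigl(|t_1|,\,i\Im t_2\bigr)
+\tfrac12\bigl(|\tau_1|,\,i\Im\tau_2\bigr).
\]
(Balancing the two arguments of a kernel by means of its symmetries is a
familiar device for Reinhardt domains; compare \cite{BB} and
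\cite[\S2]{EM}.)

\begin{lem}\label{L:mid}
If $m\in D$, then
\begin{equation}\label{E:major}
\sum_{j\ge0}\frac{j+1}{4\pi^2}\,|t_1\tau_1|^j
\int_\RR\frac{|e^{isx/2}|}{F_{j+1}(x)}\,dx\le K_D(m,m).
\end{equation}
If $t$ ranges over $\overline D$ and $\tau$ over a compact subset of $D$,
then $m$ stays in a compact subset of $D$, so $K_D(m,m)$ is bounded.
\end{lem}

\begin{proof}
We have $|t_1\tau_1|\le|m_1|^2$ and
$|e^{isx/2}|=e^{i(m_2-\bar m_2)x/2}$, so \eqref{E:major} follows from
\eqref{E:KD} at the point $(m,m)$. In the second assertion,
$(|t_1|,i\Im t_2)$ ranges over a compact subset of $\overline D$, and
$(|\tau_1|,i\Im\tau_2)$ over a compact subset of $D$. The midpoints form a
compact set, which lies in $D$ because $D$ is open and convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gen}(i)]
Fix $\tau=\Phi(\zeta)$. The set $V=\{t:m(t,\tau)\in D\}$ is open and contains
$\overline D$. Truncating \eqref{E:KD} to $j\le N$ and $|x|\le N$ gives
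entire functions of $t$. By \eqref{E:major} they converge on $V$ and are
locally uniformly bounded there, so their limit is holomorphic. Thus
\eqref{E:KD} extends $K_D(\cdot,\tau)$ to $V$, and \eqref{E:transf} extends
$K_\Omega(\cdot,\zeta)$ to the open set
$\Phi^{-1}(V)\supset\overline\Omega\setminus\{p,q\}$.
\end{proof}

Call $h>0$ \emph{admissible} if no $F_n$ vanishes on the line $\Im\xi=-h$.
Corollary~\ref{C:zeros}, whose proof is independent of the results of this
section, provides three facts for each $h>0$.
\begin{enumerate}
\item[(a)] Only finitely many pairs $(n,\xi)$ satisfy $F_n(\xi)=0$ and
$|\Im\xi|\le h$, and each of them has $|\Im\xi|\ge\sqrt{2n}$.
\item[(b)] $|F_n(x+iy)|\ge\frac12F_n(x)$ whenever $|y|\le h$ and
$|x|\ge\pi h^2$.
\item[(c)] If $h$ is admissible, there is $\delta>0$ such that
$|F_n(x-ih)|\ge\delta F_n(x)$ for all $n\ge1$ and $x\in\RR$.
\end{enumerate}

By (a), each bounded interval contains only finitely many inadmissible $h$.
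Fix an admissible $h$, and let $\xi_{j,k}$ be the distinct zeros of $F_{j+1}$
in the strip $-h<\Im\xi<0$. Suppose that $m(t,\tau)\in D$. Then
$\frac12\Im s\in J$, so by (b) and \eqref{E:growth} the function
$e^{is\xi/2}/F_{j+1}(\xi)$ decays exponentially at both ends of the closed
strip. The residue theorem gives
\[
\int_\RR\frac{e^{isx/2}\,dx}{F_{j+1}(x)}
=-2\pi i\sum_k\Res_{\xi_{j,k}}\frac{e^{is\xi/2}}{F_{j+1}(\xi)}
+e^{hs/2}\int_\RR\frac{e^{isx/2}\,dx}{F_{j+1}(x-ih)} .
\]
At a zero $\xi_{j,k}$ of order $d$, the residue is $e^{is\xi_{j,k}/2}$ times
a polynomial in $s$ of degree exactly $d-1$. Insert these identities in
\eqref{E:KD}, and bound the shifted integrals by (c) and \eqref{E:major}.
The result is
\begin{equation}\label{E:expD}
\Bigl|K_D(t,\tau)-\sum_{j,k}(t_1\bar\tau_1)^je^{is\xi_{j,k}/2}Q_{j,k}(s)\Bigr|
\le\delta^{-1}e^{h\Re s/2}K_D(m,m),
\end{equation}
where the sum is finite and the polynomials $Q_{j,k}$ have the degrees just
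described. It remains to return to $\Omega$.

\begin{theo}\label{T:main}
Let $h>0$ be admissible, and let $\xi_{j,k}$ be the distinct zeros of
$F_{j+1}$ in $-h<\Im\xi<0$, for $j\ge0$; they are finite in total number.
There are polynomials $P_{j,k}$, with $1+\deg P_{j,k}$ equal to the order of
the zero $\xi_{j,k}$, such that
\begin{multline}\label{E:main}
K_\Omega(z,\zeta)=\sum_{j,k}
\frac{(X\overline{X'})^j}{(YZ\overline{Y'}\,\overline{Z'})^{(j+3)/2}}
\left(\frac{Y\overline{Z'}}{Z\overline{Y'}}\right)^{i\xi_{j,k}/2}
P_{j,k}\left(\log\frac{Y\overline{Z'}}{Z\overline{Y'}}\right)\\
+O\bigl(|Y|^{(h-3)/2}\bigr)
\end{multline}
as $z\to q$ in $\overline\Omega\setminus\{p,q\}$, uniformly for $\zeta$ in
compact subsets of $\Omega$. Here $X=\langle z-q,{}^Ta\rangle$,
$Y=\langle z-q,a\rangle$, $Z=Y-2ir\sin\theta$, and $X',Y',Z'$ are the same
functions of $\zeta$.
\end{theo}

\begin{proof}
Put $t=\Phi(z)\in\overline D$ and $\tau=\Phi(\zeta)$ in \eqref{E:expD}, so
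that
\[
t_1\bar\tau_1=\frac{|C_1|^2X\overline{X'}}
{(YZ\overline{Y'}\,\overline{Z'})^{1/2}},\qquad
s=\log\frac{Y\overline{Z'}}{Z\overline{Y'}}+2i\Im C_2 .
\]
For $z$ near $q$ and $\zeta$ in a compact set, $|Z|$, $|Y'|$ and $|Z'|$ lie
between positive constants. By Lemma~\ref{L:mid}, the right side of
\eqref{E:expD} is therefore $O(|Y|^{h/2})$. Now apply \eqref{E:transf}. This
gives \eqref{E:main}, with $P_{j,k}$ a nonzero constant multiple of
$Q_{j,k}(\,\cdot+2i\Im C_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gen}(ii)]
The term of \eqref{E:main} belonging to $\xi=\xi_{j,k}$ does not depend on
$h$. It is $X^jY^{(i\xi-j-3)/2}$ times a polynomial in $\log Y$ whose
coefficients are holomorphic in $(Y,\bar\zeta)$ for $Y$ near $0$ and
$\zeta\in\Omega$. Expanding these coefficients in powers $Y^l$, $l\ge0$,
produces terms of the form required in \eqref{E:gen}. By (a), their weights
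satisfy
\[
\frac{|\Im\xi|-3}{2}+l\ \ge\ \frac{\sqrt2-3}{2}\ >\ -1 .
\]
Given $N$, choose an admissible $h>2N+3$. All terms of weight at most $N$
come from zeros with $|\Im\xi|<h$, so there are finitely many of them. The
error in \eqref{E:main} is $o(|Y|^N)$. So is each Taylor remainder that
starts at a weight greater than $N$, because $\arg Y$ is bounded and, by
\eqref{E:Omega}, $|X|^2=O(|Y|)$ on $\overline\Omega$. All these bounds are
locally uniform in $\zeta$.
\end{proof}

\section{A lower bound for Fourier--Laplace transforms}\label{S:lower}

The quotient $F_n(x+iy)/F_n(x)$ is the Fourier transform of a probability
density, and we bound it below by means of a second moment. Such moment
bounds are well known for strongly log-concave densities; see \cite{BL} for
the variance and \cite[Proposition 1(ii)]{DM} for the moment about the mode.
We prove the version we need, which allows for the corner of $\psi$ and
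improves as $|x|$ grows.

\begin{prop}\label{P:lower}
Let $n\ge1$, $x,y\in\RR$ and $M=\max\{n,|x|/\pi\}$. Then
\[
|F_n(x+iy)|\ge\Bigl(1-\frac{y^2}{2M}\Bigr)F_n(x).
\]
\end{prop}

\begin{proof}
First observe that for distinct $\alpha,\beta\in(-\frac\pi2,\frac\pi2)$,
\begin{equation}\label{E:tan}
\frac{\tan\alpha-\tan\beta}{\alpha-\beta}
\ge\max\Bigl\{1,\frac{|\tan\beta|}{\pi}\Bigr\}.
\end{equation}
The bound $1$ holds because $\tan'\ge1$. For the other we may assume
$\beta>0$. If $\alpha\le0$, the numerator has modulus at least $\tan\beta$
and the denominator has modulus less than $\pi$. If $\alpha>0$, the
convexity of $\tan$ on $[0,\frac\pi2)$ makes the quotient at least its value
at $\alpha=0$.

The ratio $\cos(v+\theta)/\cos v$ is strictly monotone on $J$, with range
$(0,\infty)$, so $\psi$ has exactly one corner. Elsewhere
$-\psi'/\psi=\tan\alpha(v)$, where $\alpha(v)\in(-\frac\pi2,\frac\pi2)$
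equals $v$ on one side of the corner and $v+\theta$ on the other. Since
$\psi$ is concave, the jump of $\alpha$ is upward. Hence $\alpha(v)-v$ is
nondecreasing.

Let $g(v)=\psi(v)^ne^{-vx}$, and write $x=-n\tan\beta$ with
$|\beta|<\frac\pi2$. Then
\[
-g'(v)=n\bigl(\tan\alpha(v)-\tan\beta\bigr)g(v).
\]
As $g$ vanishes at the endpoints of $J$, it attains its maximum at some
$\mu\in J$, and there $\alpha(\mu-)\le\beta\le\alpha(\mu+)$. It follows that
$(\alpha(v)-\beta)/(v-\mu)\ge1$ for all $v\in J$ other than $\mu$ and the
corner. Together with \eqref{E:tan}, whose right side is $M/n$, this gives
\[
M(v-\mu)^2g(v)\le-(v-\mu)g'(v).
\]
Integrating by parts, we find
\[
M\int_J(v-\mu)^2g\,dv\le-\int_J(v-\mu)g'\,dv=\int_Jg\,dv=F_n(x).
\]
Finally, since $\cos u\ge1-u^2/2$,
\begin{align*}
|F_n(x+iy)|&\ge\Re\bigl(e^{i\mu y}F_n(x+iy)\bigr)\\
&=\int_J\cos\bigl(y(v-\mu)\bigr)\,g\,dv
\ge\Bigl(1-\frac{y^2}{2M}\Bigr)F_n(x).\qedhere
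\end{align*}
\end{proof}

\begin{coro}\label{C:zeros}
Every zero $x+iy$ of $F_n$ satisfies $n\le y^2/2$ and $|x|\le\pi y^2/2$.
Moreover, statements {\rm(a)}, {\rm(b)} and {\rm(c)} of \S\ref{S:kernel}
hold.
\end{coro}

\begin{proof}
At a zero we must have $M\le y^2/2$, which is the first assertion. This gives
(a), since each $F_n$ is a nonzero entire function. If $|y|\le h$ and
$M\ge h^2$, then $|F_n(x+iy)|\ge\frac12F_n(x)$. This gives (b), and also (c)
for pairs $(n,x)$ with $M\ge h^2$. The pairs with $M\le h^2$ form a compact
set, on which $|F_n(x-ih)|/F_n(x)$ is continuous, and positive if $h$ is
admissible.
\end{proof}

\end{document}
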